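\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[textheight=20cm,textwidth=6.0in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title[Free abelian subgroups of generalized cactus groups]
{Maximal ranks of free abelian subgroups of generalized cactus groups: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kim showed that the maximal rank of a free abelian subgroup of the generalized cactus group of a finite Coxeter system is $\sum_i\lfloor n_i/2\rfloor$, where the $n_i$ are the sizes of the components of the Coxeter diagram. We give a short proof that treats all types at once. The upper bound comes from commuting skew-symmetric operators on the reflection representation. The lower bound comes from a periodic recursion on pairs of vertices of the diagram. The proof needs no cubical geometry, no classification of finite Coxeter groups and no computer calculation.
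\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $n\ge 2$, the \emph{cactus group} $J_n$ has one generator $s_{p,q}$ for each interval $[p,q]$ of integers with $1\le p<q\le n$. These generators are involutions, subject to
\begin{itemize}
\item $s_{p,q}s_{a,b}=s_{a,b}s_{p,q}$ if $[a,b]$ and $[p,q]$ are disjoint;
\item $s_{p,q}s_{a,b}s_{p,q}=s_{p+q-b,\,p+q-a}$ if $[a,b]\subseteq[p,q]$.
\end{itemize}
The group arises in the topology of real moduli spaces of curves~\cite{DJS} and in the theory of coboundary categories~\cite{HK}. Genevois investigated its geometry and conjectured that the largest rank of a free abelian subgroup of $J_n$ is $\lfloor n/3\rfloor$ \cite[Conjecture~8.6]{Genevois}. Kim and Kim~\cite{KK} found that the correct value is $\lfloor (n-1)/2\rfloor$, and they solved the same problem for the following larger family.

\begin{definition}[Generalized cactus groups]\label{def:cactus}
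Let $(W,S)$ be a finite Coxeter system. We identify a subset of $S$ with the subdiagram that it spans in the Coxeter diagram, and we write $\I$ for the set of nonempty connected subsets. For $I,J\in\I$, the notation $I\perp J$ means that $I$ and $J$ are disjoint and no edge joins them. Let $\omega_I$ be the longest element of $W_I=\langle I\rangle$. The \emph{generalized cactus group} $C_W$ has generators $\sigma_I$, $I\in\I$, and relations
\begin{enumerate}[\rm (R1)]
\item $\sigma_I\sigma_I=1$;
\item $\sigma_I\sigma_J=\sigma_J\sigma_{\omega_JI\omega_J}$ if $I\subsetneq J$ or $I\perp J$.
\end{enumerate}
When $I\perp J$, relation (R2) says that $\sigma_I$ and $\sigma_J$ commute. The \emph{pure} subgroup $PC_W$ is the kernel of the homomorphism $C_W\to W$, $\sigma_I\mapsto\omega_I$. It has finite index.
\end{definition}

In type $A_{n-1}$ one recovers $J_n$. The groups $C_W$ occur in the work of Davis, Januszkiewicz and Scott on blow-ups~\cite{DJS}, and in that of Losev~\cite{Losev} and Bonnaf\'e~\cite{Bonnafe} on Kazhdan--Lusztig cells. Mostovoy~\cite{Mostovoy} embedded $PC_W$ in a right-angled Coxeter group in type $A$, and Yu~\cite{Yu} did so in general.

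The purpose of this paper is to give a simpler proof of the main theorem of~\cite{KK}.

\begin{theorem}[{Kim--Kim \cite[Theorem~1.2]{KK}}]\label{thm:main}
Let $(W,S)$ be a finite Coxeter system, and let $n_1,\dots,n_k$ be the sizes of the connected components $S_1,\dots,S_k$ of its diagram. Then $\Z^r$ embeds in $C_W$ exactly when
\[
r\le\sum_{i=1}^k\left\lfloor\frac{n_i}{2}\right\rfloor .
\]
\end{theorem}

In~\cite{KK}, the upper bound is obtained by applying the cubical flat torus theorem of Wise and Woodhouse~\cite{WW} to a $\mathrm{CAT}(0)$ cube complex, and then bounding joins of $0$-spheres in a vertex link by an induction on trees. The lower bound, which takes up the largest part of that paper, is proved type by type. Explicit elements are listed and then checked with van Kampen diagrams, Yu's embedding and SageMath.

Our upper bound identifies $\lfloor n_i/2\rfloor$ with the rank of the Lie algebra $\mathfrak{so}(n_i)$. We attach to each $I\in\I$ an orthogonal involution of the reflection representation, and we embed $PC_W$ in the right-angled Coxeter group that records which conjugates of these involutions commute. A copy of $\Z^r$ then yields $r$ pairs of involutions whose brackets are linearly independent, commuting, skew-symmetric operators. Our lower bound rests on one lemma, valid in all types: adding two vertices to a connected subdiagram produces a new element of infinite order that commutes with all the old generators.

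Several ingredients come from earlier work. The proof of the embedding is that of Mostovoy and Yu, but our target group has more commutation relations than Yu's, and the bound depends on this (Remark~\ref{rmk:Yu}). Lemma~\ref{lem:racg} is the right-angled case of Krammer's description of free abelian subgroups of Coxeter groups \cite[Section~6.8]{Krammer}, and we include a short proof. The recursion in Lemma~\ref{lem:walk} is modelled on the elementary conjugations used by Deodhar~\cite{Deodhar} and by Brink and Howlett~\cite{BH} to study normalizers of parabolic subgroups. Counting noncommuting pairs, and enlarging a subdiagram two vertices at a time, are both present in~\cite{KK}, although no result of that paper is used here. We rely only on the textbook facts recalled in Section~\ref{sec:prelim}.

Section~\ref{sec:prelim} also contains the embedding. The ``only if'' part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and the ``if'' part in Section~\ref{sec:lower}.

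\section{Preliminaries}\label{sec:prelim}

From now on, $(W,S)$ is as in Theorem~\ref{thm:main}.

\subsection{Finite Coxeter groups and longest elements}

The facts in this paragraph can be found in \cite[Chapters~1, 5 and~6]{Humphreys}. The group $W$ acts orthogonally on a Euclidean space $V$ with basis $(\alpha_s)_{s\in S}$, each $s$ acting as the reflection along $\alpha_s$. For $s\neq t$, the product $\langle\alpha_s,\alpha_t\rangle$ is negative if $s$ and $t$ are adjacent in the diagram, and zero otherwise. For $T\subseteq S$, the span $V_T$ of $\{\alpha_s\mid s\in T\}$ is invariant under $W_T$. For $J\in\I$, the element $\omega_J$ is an involution, conjugation by it is an automorphism of the diagram $J$, and $\omega_J\alpha_s=-\alpha_{\omega_Js\omega_J}$ for $s\in J$.

For $I\in\I$, let $\rho_I\in O(V)$ be the involution equal to $-1$ on $V_I$ and to $1$ on $V_I^\perp$. If $I\subseteq J$ or $I\perp J$, and $I'=\omega_JI\omega_J$, then $\omega_IV_J=V_J$ and $\omega_JV_{I'}=V_I$. Hence
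\begin{equation}\label{eq:conj}
\omega_I\rho_J\omega_I=\rho_J\qquad\text{and}\qquad\omega_J\rho_{I'}\omega_J=\rho_I .
\end{equation}
We call $I,J\in\I$ \emph{compatible} if $I\subseteq J$, $J\subseteq I$ or $I\perp J$.

\begin{lemma}\label{lem:commute}
The involutions $\rho_I$ and $\rho_J$ commute if and only if $I$ and $J$ are compatible.
\end{lemma}

\begin{proof}
If $I$ and $J$ are compatible, then $V_I$ and $V_J$ are nested or orthogonal, so the involutions commute. Conversely, assume that they commute and that neither $I\subseteq J$ nor $I\perp J$ holds. We show that $J\subseteq I$.

The set $I\cup J$ is connected and larger than $J$, so some $s\in I\setminus J$ is adjacent to a vertex of $J$. Let
\[
v=\tfrac12(\rho_J\alpha_s-\alpha_s)=\sum_{t\in J}\lambda_t\alpha_t ,
\]
which is the orthogonal projection of $-\alpha_s$ to $V_J$. Since $\rho_J$ preserves the eigenspace $V_I$ of $\rho_I$, we have $v\in V_I$. So it is enough to show that every $\lambda_t$ is positive.

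This is a standard positivity argument. For $t\in J$ we have $\langle v,\alpha_t\rangle=-\langle\alpha_s,\alpha_t\rangle\ge0$. The inequality is strict for some $t$, so $v\ne0$. Write $v=v_+-v_-$, where $v_\pm$ have nonnegative coefficients and disjoint supports. Then
\[
0\le\langle v,v_-\rangle=\langle v_+,v_-\rangle-\|v_-\|^2\le-\|v_-\|^2,
\]
so $v_-=0$. If some coefficient vanished, then, since $J$ is connected, we could find adjacent $t,t'\in J$ with $\lambda_t=0<\lambda_{t'}$. This would give $\langle v,\alpha_t\rangle<0$, a contradiction.
\end{proof}

\subsection{Right-angled Coxeter groups and trees}

A finite set $X$ of involutions in a group defines a right-angled Coxeter group
\[
G_X=\langle\,\tau_x\ (x\in X)\mid \tau_x^2=1,\ \ \tau_x\tau_y=\tau_y\tau_x\text{ if }xy=yx\,\rangle .
\]
For $Y\subseteq X$, the group $G_Y$ is the subgroup of $G_X$ generated by the $\tau_y$, $y\in Y$. A word is \emph{reduced} if it is a shortest word for its element. A \emph{move} on a word is either the deletion of a subword $\tau_x\tau_x$, or a \emph{swap} $\tau_x\tau_y\to\tau_y\tau_x$, where $x$ and $y$ are distinct and commute. We use three classical facts.

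\begin{enumerate}[\rm (F1)]
\item (Tits; see \cite[Theorem~3.3.1]{BB}.) Any word can be turned by moves into any reduced word for the same element. In particular, two reduced words for the same element differ by swaps, and a word admitting no move is reduced.
\item (\cite[Section~2.4]{BB}.) Let $L\subseteq X$. Reduced words for elements of $G_L$ involve only letters from $L$. If $g$ has minimal length in $G_LgG_L$, then $\ell(hg)=\ell(gh)=\ell(g)+\ell(h)$ for all $h\in G_L$, where $\ell$ is the word length.
\item (\cite[I.6.5, Proposition~27]{Serre}.) A finitely generated abelian group acting on a tree without inversions either fixes a vertex, or preserves a line and acts on it by translations through a nonzero homomorphism to $\Z$.
\end{enumerate}

\subsection{A variant of Yu's embedding}

Consider the finite set of involutions
\[
\mathcal X=\{w\rho_Iw^{-1}\mid w\in W,\ I\in\I\}\subseteq O(V).
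\]
Given a word $u=\sigma_{I_1}\cdots\sigma_{I_d}$, put $w_j=\omega_{I_1}\cdots\omega_{I_j}$, with $w_0=1$, and define a word in the generators of $G_{\mathcal X}$ by
\[
\widehat u=\tau_{x_1}\cdots\tau_{x_d},\qquad x_j=w_{j-1}\rho_{I_j}w_{j-1}^{-1}.
\]

\begin{proposition}\label{prop:embed}
\leavevmode
\begin{enumerate}[\rm (i)]
\item The involutions $x_j$ and $x_{j+1}$ are equal if and only if $I_j=I_{j+1}$. They commute if and only if $I_j$ and $I_{j+1}$ are compatible.
\item The rule $u\mapsto\widehat u$ induces a map $\Phi\colon C_W\to G_{\mathcal X}$, whose restriction to $PC_W$ is an injective homomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\omega_{I_j}$ commutes with $\rho_{I_j}$, the pair $(x_j,x_{j+1})$ is the conjugate of $(\rho_{I_j},\rho_{I_{j+1}})$ by $w_j$. Now apply Lemma~\ref{lem:commute}.

(ii) The two sides of a defining relation have the same image in $W$. So applying a relation to two consecutive letters of $u$ affects only the corresponding two letters of $\widehat u$. Relation (R1) deletes two equal letters. Relation (R2) performs a swap, because by~\eqref{eq:conj} its two sides give the words $\tau_{\rho_I}\tau_{\rho_J}$ and $\tau_{\rho_J}\tau_{\rho_I}$. Thus $\Phi$ is well defined. If $u$ represents an element of $PC_W$, then $\widehat{uu'}=\widehat u\,\widehat{u'}$ for every word $u'$, so $\Phi$ is a homomorphism on $PC_W$.

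Conversely, every move on $\widehat u$ comes from a relation applied to $u$. For deletions this is immediate from (i). If $x_j$ and $x_{j+1}$ can be swapped, then $I_j$ and $I_{j+1}$ are distinct and compatible by (i). Hence $\sigma_{I_j}\sigma_{I_{j+1}}$ is one side of a relation (R2), namely the right side if $I_{j+1}\subsetneq I_j$ and the left side otherwise. Now if $\widehat u$ represents $1$, then by (F1) moves turn it into the empty word. The corresponding relations turn $u$ into the empty word.
\end{proof}

\section{Bounding the rank from above}\label{sec:upper}

This section establishes the following half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
If $\Z^r$ embeds in $C_W$, then $r\le\sum_{i=1}^k\lfloor n_i/2\rfloor$.
\end{theorem}

We first extract noncommuting pairs from a free abelian subgroup.

\begin{lemma}\label{lem:racg}
Let $X$ be a finite set of involutions. If $G_X$ has a subgroup $A\cong\Z^r$, then there are $x_1,y_1,\dots,x_r,y_r\in X$ such that $x_jy_j\ne y_jx_j$ for each $j$, while $x_j$ and $y_j$ commute with $x_l$ and $y_l$ for all $l\ne j$.
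\end{lemma}

\begin{proof}
We use induction on $|X|$, and we may assume $r\ge1$. Choose $x\in X$, put $Y=X\setminus\{x\}$, and let $L$ be the set of elements of $Y$ that commute with $x$. The presentation shows that
\[
G_X=G_Y*_{G_L}\bigl(G_L\times\langle\tau_x\rangle\bigr).
\]
Let $A$ act on the Bass--Serre tree of this splitting. If $A$ fixes a vertex, then it is conjugate into $G_Y$ or into $G_L\times\langle\tau_x\rangle$. Being torsion-free, it embeds in $G_Y$ in both cases, and the induction hypothesis applies.

Otherwise, by (F3), a subgroup $B\cong\Z^{r-1}$ of $A$ fixes a line pointwise. In particular, it fixes two edges at a vertex of type $G_Y$. After conjugating, we may assume that these edges are the cosets $G_L$ and $gG_L$, where $g\in G_Y\setminus G_L$ has minimal length in $G_LgG_L$. Thus $B\le G_L\cap gG_Lg^{-1}$. Fix a reduced word for $g$, and let $\tau_y$ be its first letter. By minimality $y\in Y\setminus L$, so $xy\neq yx$.

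Let $b\in B$, and write $bg=gb'$ with $b'\in G_L$. By (F2), concatenating reduced words on each side gives two reduced words for this element, and by (F1) they differ by swaps. In the first word, all letters of $b$ precede all occurrences of $\tau_y$, whereas the second word begins with $\tau_y$. So $\tau_y$ commutes with every letter of $b$. Therefore $B\le G_M$, where $M$ is the set of elements of $L$ that commute with $y$. By induction $M$ contains $r-1$ pairs as in the statement, and we add the pair $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $PC_W$ has finite index, it also contains $\Z^r$, and so does $G_{\mathcal X}$ by Proposition~\ref{prop:embed}. Take $x_1,y_1,\dots,x_r,y_r\in\mathcal X$ as in Lemma~\ref{lem:racg}, and consider the nonzero operators
\[
c_j=x_jy_j-y_jx_j\in\operatorname{End}(V).
\]
They commute with one another. They are skew-symmetric, because orthogonal involutions are symmetric. They are linearly independent, because conjugation by $x_j$ sends $c_j$ to $-c_j$ and fixes $c_l$ for $l\neq j$. Finally, they preserve each summand of $V=\bigoplus_iV_{S_i}$, because $W$ and all the $\rho_I$ do.

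Commuting skew-symmetric operators split a Euclidean space into an orthogonal sum of invariant lines and planes. (The real and imaginary parts of a common complex eigenvector span such a line or plane, and its orthogonal complement is invariant.) At most $\lfloor n_i/2\rfloor$ planes occur in $V_{S_i}$. A skew-symmetric operator vanishes on an invariant line, and the skew-symmetric operators on a plane form a one-dimensional space. Hence the span of $c_1,\dots,c_r$ has dimension at most $\sum_i\lfloor n_i/2\rfloor$.
\end{proof}

\begin{remark}\label{rmk:Yu}
Yu's right-angled Coxeter group would not give this bound. Its generators are the irreducible parabolic subgroups, and two of them commute only if they are nested or generate their direct product. In type $B_6$, take the groups of signed permutations of $\{1,2,3,4\}$ and of $\{3,4,5,6\}$, together with two noncommuting reflections supported on each of $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. These four pairs generate a product of four infinite dihedral groups in Yu's group, although $\lfloor 6/2\rfloor=3$. In $G_{\mathcal X}$ the two members of the first pair commute.
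\end{remark}

\section{Constructing free abelian subgroups of maximal rank}\label{sec:lower}

For $T\subseteq S$, let $\Sigma_T=\{\sigma_I\mid I\in\I,\ I\subseteq T\}$, and let $C_T$ be the subgroup of $C_W$ generated by $\Sigma_T$. We begin with a way to recognize elements outside $C_T$.

\begin{lemma}\label{lem:outside}
Let $u=\sigma_{I_1}\cdots\sigma_{I_d}$ be a nonempty word in which no two consecutive sets $I_j,I_{j+1}$ are compatible. If $u$ represents an element of $C_T$, then $I_1\subseteq T$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:embed}(i), the word $\widehat u$ admits no move, so it is reduced. Let $u'$ be a word in $\Sigma_T$ for the same element as $u$. By Proposition~\ref{prop:embed}(ii) and (F1), moves turn $\widehat{u'}$ into $\widehat u$. Hence the first letter of $\widehat u$ occurs in $\widehat{u'}$, which means that $\rho_{I_1}=w\rho_Iw^{-1}$ for some $w\in W_T$ and $I\subseteq T$. Then $V_{I_1}=wV_I\subseteq V_T$.
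\end{proof}

The next lemma supplies one new cyclic factor for every two vertices.

\begin{lemma}\label{lem:walk}
Let $s$ and $t$ be distinct vertices in the same component $D$ of a subset $J\subseteq S$, and let $T=J\setminus\{s,t\}$. Then some $a\in C_J$ centralizes $C_T$ and has no positive power in $C_T$.
\end{lemma}

\begin{proof}
Put $t_0=s$ and $t_1=t$. Given distinct $t_i,t_{i+1}\in D$, define
\[
K_i=\text{the component of }J\setminus\{t_{i+1}\}\text{ containing }t_i,
\qquad
t_{i+2}=\omega_{K_i}t_i\,\omega_{K_i}.
\]
Then $t_{i+2}\in K_i\subseteq D\setminus\{t_{i+1}\}$, so the recursion continues. It can also be run backwards: $K_i$ is the component of $J\setminus\{t_{i+1}\}$ containing $t_{i+2}$, and $t_i=\omega_{K_i}t_{i+2}\,\omega_{K_i}$. Thus $(t_i,t_{i+1})\mapsto(t_{i+1},t_{i+2})$ is a permutation of a finite set, and the sequences $(t_i)$ and $(K_i)$ are periodic from the start, with some period $p\geq 1$. Set
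\[
b=\sigma_{K_0}\sigma_{K_1}\cdots\sigma_{K_{p-1}}\in C_J .
\]

\emph{A power of $b$ centralizes $C_T$.} Let $T_i=J\setminus\{t_i,t_{i+1}\}$. Conjugation by $\omega_{K_i}$ permutes $J\setminus\{t_{i+1}\}$ and sends $t_i$ to $t_{i+2}$, so it sends $T_i$ to $T_{i+1}$. Every nonempty connected $I\subseteq T_i$ lies in one component of $J\setminus\{t_{i+1}\}$, so $I\subsetneq K_i$ or $I\perp K_i$. Therefore (R2) gives $\sigma_{K_i}\Sigma_{T_i}\sigma_{K_i}\subseteq\Sigma_{T_{i+1}}$. Since $T_p=T_0=T$, conjugation by $b$ permutes the finite set $\Sigma_T$. Some positive power $a$ of $b$ fixes this set pointwise.

\emph{No positive power of $b$ lies in $C_T$.} The sets $K_i$ and $K_{i+1}$ are not nested, since
\[
t_{i+2}\in K_i\setminus K_{i+1}\qquad\text{and}\qquad t_{i+1}\in K_{i+1}\setminus K_i .
\]
Moreover, $K_i$ is a component of $D\setminus\{t_{i+1}\}$ and $D$ is connected, so an edge joins $K_i$ to $t_{i+1}\in K_{i+1}$. Hence $K_i$ and $K_{i+1}$ are not compatible. As $s\in K_0\setminus T$, Lemma~\ref{lem:outside} shows that $b^q=\sigma_{K_0}\cdots\sigma_{K_{pq-1}}\notin C_T$ for all $q\ge1$.
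\end{proof}

\begin{remark}
In type $A_4$, number the vertices $1,2,3,4$ and take $J=S$ and $(s,t)=(4,3)$. The sequence $(t_i)$ repeats the block $4,3,4,1,2,1$, and
\[
b=\sigma_{\{4\}}\,\sigma_{\{1,2,3\}}\,\sigma_{\{2,3,4\}}\,\sigma_{\{1\}}\,\sigma_{\{2,3,4\}}\,\sigma_{\{1,2,3\}} .
\]
This is the element $a_2$ listed for type $A$ in \cite[Section~4]{KK}.
\end{remark}

For $J\subseteq S$, let $\mu(J)$ be the sum of $\lfloor|D|/2\rfloor$ over the components $D$ of $J$.

\begin{proposition}\label{prop:lower}
For every $J\subseteq S$, the group $C_J$ contains $\Z^{\mu(J)}$.
\end{proposition}

\begin{proof}
We use induction on $\mu(J)$, the case $\mu(J)=0$ being trivial. Let $D$ be a component of $J$ with at least two vertices. Removing two leaves in succession from a spanning tree of $D$, we find distinct $s,t\in D$ such that $D\setminus\{s,t\}$ is connected or empty. For $T=J\setminus\{s,t\}$ we then have $\mu(T)=\mu(J)-1$, so $C_T$ has a subgroup $A\cong\Z^{\mu(J)-1}$. The element $a\in C_J$ given by Lemma~\ref{lem:walk} centralizes $A$, and no nonzero power of $a$ lies in $A$. Hence $\langle A,a\rangle\cong A\times\Z\cong\Z^{\mu(J)}$.
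\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\mu(S)=\sum_i\lfloor n_i/2\rfloor$. By Proposition~\ref{prop:lower}, the group $C_W=C_S$ contains $\Z^r$ for every $r\le\mu(S)$. By Theorem~\ref{thm:upper}, it does not contain $\Z^r$ for any larger $r$.
\end{proof}

\end{document}
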